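\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{mathpazo,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Large deviations of switching Markov processes:\\ a necessary and sufficient condition,\\ and molecular motors at all switching speeds}
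\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the switching Markov processes in a periodic setting that satisfy a pathwise large-deviation principle of action-integral form, regardless of their initial state. The characterization consists of local one-sided inequalities for the nonlinear generators. It requires no principal eigenfunction, and it forces the Hamiltonian to be convex. This sharpens a theorem of Peletier and Schlottke and supplies its converse.

As an application we treat molecular motors with period $1/n$ and an arbitrary switching speed $\gamma(n)$. For irreducible models with $e^{-o(n)}\le\gamma(n)=o(n^3)$, the large-deviation principle is equivalent to convergence of the principal eigenvalues, and both ends of this range are optimal. We identify the rate functions for exponentially rare, slow and fast switching. For fast switching the rates may degenerate on a null set, whereas on any proper closed set of positive measure they can degenerate so that no large-deviation principle holds.
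\end{abstract}

\noindent\textbf{Keywords.} Large deviations, switching Markov processes, Hamilton-Jacobi equations, molecular motors, homogenization, degenerate averaging.

\section{Introduction}
This paper concerns pathwise large deviations of switching Markov processes, and in particular of stochastic models of molecular motors. In such a model a protein diffuses along a periodic filament, under a force that depends on a randomly changing internal configuration~\cite{JAP97}. After rescaling by a large factor $n$, the position $X^n$ is a small-noise diffusion whose drift oscillates on the scale $1/n$, and the configuration jumps at rates of some order $\gamma(n)$.
\medskip

Perthame, Souganidis and Mirrahimi analysed these systems through their Fokker-Planck equations~\cite{PS09,MS13}. Peletier and Schlottke~\cite{PS19} then proved a general large-deviation theorem by the method of Feng and Kurtz~\cite{FK06}. They assume that the nonlinear generators converge to a multivalued operator, and that an associated cell problem has an exact solution. If the resulting Hamiltonian is also convex, they obtain an action integral. They apply this to motors in two regimes: $\gamma(n)=n$, and $\gamma(n)\gg n$ with rates that are irreducible at every point.

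Della Corte and Kraaij~\cite{DK24} extended the regime $\gamma(n)=n$ to slowly varying coefficients on $\R^d$. General slow-fast systems are treated in~\cite{KP17,KS20}, and Kraaij~\cite{Kra20} gave a new proof of the Feng-Kurtz theorem. All these large-deviation theorems provide sufficient conditions.
\medskip

Our first result, Theorem~\ref{thm:main}, gives a condition that is also necessary. It asks for perturbed test functions satisfying one inequality near one point. No limit operator and no cell problem appear, and continuity and convexity of the Hamiltonian are conclusions. The sufficiency part is a localized form of the Feng-Kurtz theorem, in which one-sided bounds already play a central role. The necessity part is a nonlinear analogue of the fact that convergence of Feller semigroups implies convergence of their generators~\cite[Section~1.6]{EK86}.
\medskip

The remaining results use this freedom to go through the whole range of switching speeds. Theorems~\ref{thm:limits} and~\ref{thm:rare} give the rate function for slow and for exponentially rare switching. For fast switching they only require the frozen jump process to have a unique stationary measure at almost every point. For irreducible periodic models with real-analytic rates, this covers every scaling regime.

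It is natural to expect that the same is true for all smooth rates, under the weak irreducibility assumption that suffices for $\gamma(n)=n$. We show that this is false, and that null sets are exactly the closed sets on which degeneracy is always harmless (Theorem~\ref{thm:null}). What remains true for all irreducible periodic models is that the large deviations are governed by the principal eigenvalues, as long as $e^{-o(n)}\le\gamma(n)=o(n^3)$ (Theorem~\ref{thm:window}). This range cannot be enlarged (Theorem~\ref{thm:window-sharp}).

Averaging with several stationary measures has been studied at the level of weak convergence by Freidlin and Koralov~\cite{FrK21}, who obtain a limit process on a graph under assumptions on how the rates degenerate; see also~\cite{GOPS23}. Theorem~\ref{thm:null} shows that for merely smooth rates there may be no limit at all.

\subsubsection*{Overview of the paper}
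Section~\ref{sec:example} contains two examples, and Section~\ref{sec:prelim} fixes the setting. The results are stated in Section~\ref{sec:results}. We prove the general theorem in Section~\ref{sec:proof-main}, the large-deviation principles for motors in Section~\ref{sec:proof-motors}, and their sharpness in Section~\ref{sec:proof-sharp}.

\section{Examples---motors at different switching speeds}\label{sec:example}
\subsection{Definition of the systems}
Put $\kappa=\gamma(n)/n$. In the microscopic variables $Y_t=nX^n_{t/n}$ and $I_t=I^n_{t/n}$, a motor with periodic coefficients obeys
\begin{equation}\label{eq:micro}
\dd Y_t=b^{I_t}(Y_t)\,\dd t+\dd B_t,\qquad I\text{ jumps from $i$ to $j$ at rate }\kappa\, r_{ij}(Y_t).
\end{equation}
Both examples are one-dimensional. The \emph{two-state model} has $b^1=1$, $b^2=-1$ and $r_{12}=r_{21}=1$.

For the \emph{three-state model}, take smooth functions $\vartheta,\omega:\T\to[0,1]$. Let $\vartheta=0$ on $[-\frac18,\frac18]$ and $\vartheta=1$ on $[\frac38,\frac58]$, and let $\omega\not\equiv0$ be supported in $[-\frac1{16},\frac1{16}]$. Set $r_{13}=r_{31}=0$ and
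\begin{equation}\label{eq:three}
(b^1,b^2,b^3)=(0,\vartheta,1),\quad r_{12}=\omega,\quad r_{21}=1-\vartheta,\quad r_{23}=\vartheta,\quad r_{32}=\omega(\cdot-\tfrac12).
\end{equation}

\subsection{Large deviations for these examples}
For fixed $\kappa$, the Hamiltonian of the two-state model is $\frac12p^2+\sqrt{\kappa^2+p^2}-\kappa$. As $\kappa\to0$ it tends to $\frac12p^2+|p|$. For $p\neq0$ the eigenfunction has no strictly positive limit, so the limiting cell problem has no solution. Nevertheless, $\frac12p^2+|p|$ is the correct Hamiltonian unless $\gamma(n)$ is exponentially small. All velocities in $[-1,1]$ then have zero cost.

In the three-state model, a passage between configurations $1$ and $3$ requires the particle to travel a fixed distance during one visit to configuration $2$. Such a visit lasts a time of order $1/\kappa$, so that it succeeds with probability roughly $e^{-c\sqrt\kappa}$. This suggests that passages occur at the macroscopic rate
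\[
\gamma(n)\exp\bigl(-c\sqrt{\gamma(n)/n}\bigr).
\]
The rate is exponentially small in $n$ if $\gamma(n)$ is, and also if $\gamma(n)$ is of order $n^3$ or larger. In both cases the process remembers its initial configuration on the large-deviation scale. Section~\ref{sec:proof-sharp} makes this rigorous.

\section{Preliminaries}\label{sec:prelim}
Large-deviation principles have speed $n$, and rate functions have compact sub-level sets. Paths are elements of the Skorohod space $D_{\T^d}[0,\infty)$. For continuous processes this space may be replaced by $C_{\T^d}[0,\infty)$. We write $\|\cdot\|$ for the uniform norm. The general results apply without change if $n$ runs through a subsequence.
\medskip

\noindent\emph{The processes.} The following setting contains the switching Markov processes of~\cite{PS19}, for which $E_n=E_n^X\times\{1,\dots,J\}$.

\begin{condition}[Setting]\label{cond:setting}
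The spaces $E_n$ are compact metric, the maps $\eta_n:E_n\to\T^d$ are continuous, and every $x\in\T^d$ is the limit of a sequence $\eta_n(z_n)$. The martingale problem in $D_{E_n}[0,\infty)$ for the linear operator $L_n:\cD(L_n)\subseteq C(E_n)\to C(E_n)$ is well posed, and the law of its solution $Z^n$ depends measurably on the starting point. We set $X^n:=\eta_n(Z^n)$.
\end{condition}

The process $Z^n$ is strong Markov for its right-continuous filtration~\cite[Theorem~4.4.2]{EK86}. Since $L_nv(z)=\lim_{t\downarrow0}(\E_zv(Z^n_t)-v(z))/t$, we may assume that $\cD(L_n)$ contains the constants, and $L_nv\le0$ at every maximum point of $v$. We call $Z^n$ \emph{Feller} if its transition semigroup is strongly continuous on $C(E_n)$ and is generated by the closure of $L_n$.

The nonlinear generator is $H_nf:=\frac1ne^{-nf}L_ne^{nf}$, defined when $e^{nf}\in\cD(L_n)$. For such $f$, by~\cite[Lemma~4.3.2]{EK86},
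\begin{equation}\label{eq:mart}
\exp n\Bigl(f(Z^n_t)-f(Z^n_0)-\int_0^tH_nf(Z^n_s)\,\dd s\Bigr)\quad\text{is a martingale.}
\end{equation}
We write $f_n\to f$ if $f_n\in\cD(H_n)$ and $\|f_n-f\circ\eta_n\|\to0$.
\medskip

\noindent\emph{Action integrals.} For $\cH:\T^d\times\R^d\to\R$ we abbreviate $\bH f(x):=\cH(x,\nabla f(x))$. We call $\cH$ \emph{admissible} if it is continuous, convex in $p$, and $\cH(\cdot,0)=0$. In this case we set $\cL(x,v):=\sup_p[p\cdot v-\cH(x,p)]$ and, given a rate function $\cI_0$ on $\T^d$,
\begin{equation}\label{eq:action}
\cI(\xi):=\cI_0(\xi(0))+\int_0^\infty\cL(\xi,\dot\xi)\,\dd t
\end{equation}
for absolutely continuous $\xi$, and $\cI(\xi):=\infty$ otherwise. The Lagrangian $\cL$ is nonnegative and lower semicontinuous, and it is convex and uniformly superlinear in $v$. Hence $\cI$ is a rate function, by the Arzel\`a-Ascoli theorem and lower semicontinuity of such integrals~\cite{Iof77}.

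For smooth $f$ and absolutely continuous $\xi$, Young's inequality gives
\begin{equation}\label{eq:young}
f(\xi(t))-f(\xi(0))-\int_0^t\bH f(\xi)\,\dd s\le\int_0^t\cL(\xi,\dot\xi)\,\dd s.
\end{equation}
From every point there starts an \emph{$f$-optimal} curve, that is, one with equality for all $t$. Indeed, as in~\cite[Section~6]{PS19}, it suffices to solve $\dot\xi\in\partial_p\cH(\xi,\nabla f(\xi))$. This is possible since the right-hand side is bounded and has a closed graph and nonempty convex values~\cite[\S5]{Dei92}. Taking $f=0$, every curve on $[0,T]$ can be continued at zero cost.

\begin{definition}[Comparison principle]
A continuous $\cH$ satisfies the \emph{comparison principle} if the following holds for all $T>0$ and $h\in C(\T^d)$. Let $u$ and $v$ be bounded on $[0,T)\times\T^d$, and upper and lower semicontinuous respectively. If $u$ is a viscosity subsolution and $v$ a viscosity supersolution of $\partial_tu=\cH(x,\nabla u)$ for $0<t<T$, and $u(0,\cdot)\le h\le v(0,\cdot)$, then $u\le v$.
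\end{definition}

It is classical that a continuous $\cH$ has this property if it is independent of $x$, or if it is \emph{coercive}, meaning that $\inf_x\cH(x,p)\to\infty$ as $|p|\to\infty$; see~\cite{Bar13}.

\section{Main results}\label{sec:results}
We begin with the general theorem. We then specialize to molecular motors, and finally show that the assumptions made for motors are optimal.

\subsection{Large-deviation principle for switching Markov processes}
Let $\cH:\T^d\times\R^d\to\R$ be an arbitrary function. We compare three statements.
\begin{description}
\item[(Loc)] For all $f\in C^\infty(\T^d)$, $x\in\T^d$ and $\eps>0$ there are an open set $U\ni x$ and sequences $f_n^+\to f$ and $f_n^-\to f$ such that, for large $n$,
\[
H_nf_n^+\le\bH f(x)+\eps\quad\text{and}\quad H_nf_n^-\ge\bH f(x)-\eps\qquad\text{on }\eta_n^{-1}(U).
\]
\item[(LDP)] $\cH$ is admissible. For every sequence of initial distributions such that $X^n_0$ satisfies a large-deviation principle, with rate function $\cI_0$ say, $X^n$ satisfies a large-deviation principle with rate function~\eqref{eq:action}.
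\item[(Gen)] $\cH$ is continuous, and for every $f\in C^\infty(\T^d)$ there is a sequence $f_n\to f$ with $\|H_nf_n-(\bH f)\circ\eta_n\|\to0$.
\end{description}
In (Loc), the functions $H_nf_n^\pm$ need not be bounded uniformly in $n$.

\begin{theorem}[Characterization of the large-deviation principle]\label{thm:main}
Assume Condition~\ref{cond:setting}.
\begin{enumerate}[(a)]
\item If \textup{(Loc)} holds, then $\cH$ is admissible. If moreover $\cH$ satisfies the comparison principle, then \textup{(LDP)} holds.
\item If the processes are Feller, then \textup{(LDP)} implies \textup{(Gen)}, and \textup{(Gen)} implies \textup{(Loc)}.
\end{enumerate}
In particular, if the processes are Feller and $\cH$ is independent of $x$ or coercive, then the three statements are equivalent.
\end{theorem}

For general $\cH$ the comparison principle cannot be omitted in (a). Let $\dot X^n=b_n(X^n)$ on $\T$, where the $b_n$ are smooth, vanish at $0$, and converge uniformly to $b(x)=|\sin\pi x|^{1/2}$. Then (Gen) holds with $\cH=b(x)p$. The process started at $0$ never moves, although nonconstant solutions of $\dot\xi=b(\xi)$ leave $0$ at zero cost.

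\begin{corollary}\label{cor:PS}
Under the hypotheses of~\cite[Theorem~4.2]{PS19}, the Hamiltonian is convex and vanishes at $0$, and the rate function is~\eqref{eq:action}. Thus hypothesis \textup{(T3)} of~\cite[Theorem~4.3]{PS19} is redundant.
\end{corollary}
\begin{proof}
Those hypotheses provide a compact space $E'$, maps $\eta_n':E_n\to E'$, and functions $H_\varphi(p,z')$ with two properties. First, for smooth $f$ and each $\varphi$, the function $g(x,z')=H_\varphi(\nabla f(x),z')$ is continuous, and $\|H_nf_n-g\circ(\eta_n,\eta_n')\|\to0$ for some $f_n\to f$. Second, for each $p$ there is $\varphi_p$ with $H_{\varphi_p}(p,\cdot)\equiv\cH(p)$. Taking $p=\nabla f(x)$ and $\varphi=\varphi_p$, uniform continuity of $g$ gives (Loc). Since $\cH$ is independent of $x$, Theorem~\ref{thm:main}(a) applies.
\end{proof}

\subsection{Large deviations for models of molecular motors}
\begin{definition}[Motor model]\label{def:motor}
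Let $b^i:\T^d\times\T^d\to\R^d$ and $r_{ij}:\T^d\times\T^d\to[0,\infty)$ be smooth, and let $\gamma(n)>0$. The \emph{motor model} is the Feller process $(X^n,I^n)$ on $\T^d\times\{1,\dots,J\}$ with generator
\[
L_nf(x,i)=\frac1{2n}\Delta f(x,i)+b^i(x,nx)\cdot\nabla f(x,i)+\gamma(n)\sum_{j\ne i}r_{ij}(x,nx)[f(x,j)-f(x,i)].
\]
It is \emph{periodic} if $b^i(x,y)$ and $r_{ij}(x,y)$ do not depend on $x$. It is \emph{irreducible} if for each $x$ the matrix $(\sup_yr_{ij}(x,y))_{ij}$ is irreducible.
\end{definition}

The periodic models are those of~\cite{PS19}. We write $\kappa_n:=\gamma(n)/n$, and $R(x,y)$ for the generator matrix with rates $r_{ij}(x,y)$. For a bounded measurable vector field $\beta$ on $\T^d$, let $\Lambda(\beta,p)$ be the principal eigenvalue of
\[
\mathcal B_{\beta,p}:=\tfrac12\Delta+(p+\beta)\cdot\nabla+\tfrac12|p|^2+p\cdot\beta .
\]
Set $\cH^i(x,p):=\Lambda(b^i(x,\cdot),p)$. For an irreducible model and $\kappa>0$, let $\cH_\kappa(x,p)$ be the principal eigenvalue of the system $\operatorname{diag}(\mathcal B_{b^i(x,\cdot),p})+\kappa R(x,\cdot)$. Appendix~\ref{app} recalls the facts we need about these eigenvalues.

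\begin{theorem}[Slow, critical and fast switching]\label{thm:limits}
A motor model satisfies \textup{(LDP)} in each of the following cases.
\begin{enumerate}
\item[\textup{(0)}] The model is irreducible, $\kappa_n\to0$ and $\frac1n\log\gamma(n)\to0$. Here $\cH=\max_i\cH^i$.
\item[\textup{(I)}] The model is irreducible and $\kappa_n\to\kappa\in(0,\infty)$. Here $\cH=\cH_\kappa$.
\item[\textup{(II)}] $\kappa_n\to\infty$, and for each $x$ the matrix $R(x,y)$ has a unique stationary distribution $\mu(x,y)$ for almost every $y$. Here $\cH(x,p)=\Lambda(\bar b(x,\cdot),p)$ with $\bar b=\sum_i\mu_ib^i$.
\end{enumerate}
\end{theorem}

Case (I) is essentially known~\cite{PS19,DK24} and is listed for completeness. In case (II) the averaged drift may be discontinuous. Remark~\ref{rem:Rd} extends all three cases to $\R^d$.

When switching is exponentially rare, each switch has a price. For a periodic model, a \emph{schedule} $\sigma$ from $i_0$ consists of a number $N=N(\sigma)\ge0$, configurations $i_1,\dots,i_N$ with $r_{i_{k-1}i_k}\not\equiv0$, and times $0=t_0\le t_1\le\dots\le t_N<t_{N+1}=\infty$. We put $\sigma(t)=i_k$ on $[t_k,t_{k+1})$, and write $\cL^i$ for the Legendre transform of $\cH^i$.

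\begin{theorem}[Exponentially rare switching]\label{thm:rare}
Consider a periodic model with $\frac1n\log\gamma(n)\to-c$, where $c\in(0,\infty]$. Let $I^n_0=i_0$, and let $X^n_0$ satisfy a large-deviation principle with rate function $\cI_0$. Then $X^n$ satisfies a large-deviation principle with rate function
\[
\cI(\xi)=\cI_0(\xi(0))+\inf_\sigma\Bigl[cN(\sigma)+\int_0^\infty\cL^{\sigma(t)}(\dot\xi(t))\,\dd t\Bigr]
\]
for absolutely continuous $\xi$, and $\cI(\xi)=\infty$ otherwise. Here $\infty\cdot0=0$.
\end{theorem}

A nonzero real-analytic rate is positive almost everywhere. For irreducible periodic models with analytic rates, every sequence $\gamma(n)$ therefore has a subsequence covered by Theorem~\ref{thm:limits} or~\ref{thm:rare}. The next result allows arbitrary smooth rates, for instance rates supported near a few active sites.

\begin{theorem}[Reduction to principal eigenvalues]\label{thm:window}
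Consider an irreducible periodic model with
\begin{equation}\label{eq:window}
\frac1n\log\gamma(n)\to0\qquad\text{and}\qquad\frac{\gamma(n)}{n^3}\to0,
\end{equation}
and let $X^n_0$ satisfy a large-deviation principle. Then $X^n$ satisfies a large-deviation principle if and only if $\cH(p):=\lim_n\cH_{\kappa_n}(p)$ exists for all $p$. In that case \textup{(LDP)} holds with this $\cH$. In any case, every subsequence has a further subsequence along which \textup{(LDP)} holds.
\end{theorem}

\subsection{Sharpness of the assumptions}
\begin{theorem}[The range of speeds is optimal]\label{thm:window-sharp}
Consider the irreducible periodic model~\eqref{eq:three}. For every sequence $\gamma(n)$ violating~\eqref{eq:window}, there is a subsequence along which $\cH_{\kappa_n}$ converges, but \textup{(LDP)} fails for every Hamiltonian.
\end{theorem}

\begin{theorem}[Exactly the null sets are harmless]\label{thm:null}
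Let $\gamma(n)/n\to\infty$, and let $\Gamma\subsetneq\T^d$ be closed.
\begin{enumerate}[(a)]
\item If $\Gamma$ has Lebesgue measure zero, then \textup{(LDP)} holds for every periodic model such that $R(y)$ is irreducible for all $y\notin\Gamma$.
\item If $\Gamma$ has positive measure, then there is a periodic model with $J=2$ and $r_{12},r_{21}>0$ outside $\Gamma$ such that $X^n$ satisfies no large-deviation principle, whatever the initial distributions.
\end{enumerate}
\end{theorem}

The models in (b) are irreducible in the sense of Definition~\ref{def:motor}. We do not determine the subsequential rate functions when $\gamma(n)$ is of order $n^3$ or larger and the assumption of case (II) fails.

\section{Proof of the characterization}\label{sec:proof-main}
\subsection{Strategy of proof}
For $h\in C(\T^d)$ and admissible $\cH$, define
\[
V_n(t)h(z):=\frac1n\log\E_ze^{nh(X^n_t)},\qquad V(t)h(x):=\sup_{\xi(0)=x}\Bigl[h(\xi(t))-\int_0^t\cL(\xi,\dot\xi)\,\dd s\Bigr].
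\]
We show that $V_n$ converges to $V$ by combining the half-relaxed limits of Barles and Perthame~\cite{BP88} with perturbed test functions~\cite{Eva89}, a route also taken in~\cite{KP17}. Stopping~\eqref{eq:mart} makes the argument local. The passage from semigroups to paths follows the scheme of~\cite{FK06}.

For the converse we have to construct test functions. We average a Feynman-Kac semigroup in time against a two-sided exponential weight, similar to the weights that define Lyapunov norms in ergodic theory.

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proposition}\label{prop:adm}
If \textup{(Loc)} holds, then $\cH$ is admissible.
\end{proposition}
\begin{proposition}\label{prop:semigroup}
Assume \textup{(Loc)} and the comparison principle. Then $V(t)h(x)$ is continuous in $(t,x)$, and $\|V_n(t)h-(V(t)h)\circ\eta_n\|\to0$, uniformly for bounded $t$ and for $h$ in compact subsets of $C(\T^d)$.
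\end{proposition}
\begin{proposition}\label{prop:paths}
For admissible $\cH$, the conclusion of Proposition~\ref{prop:semigroup} implies \textup{(LDP)}.
\end{proposition}
\begin{proposition}\label{prop:converse}
For Feller processes, \textup{(LDP)} implies \textup{(Gen)}.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) follows from the first three propositions. Part (b) follows from the fourth, since (Gen) gives (Loc) with $f_n^\pm=f_n$.
\end{proof}

It remains to prove the propositions. We use the function $\Psi_x(x'):=\sum_{k=1}^d\sin^2\pi(x_k'-x_k)$, which has its unique minimum at $x$.

\begin{proof}[Proof of Proposition~\ref{prop:adm}]
Let $\theta\in[0,1]$ and $f_n^k\to f^k$ for $k=0,1,2$. Suppose that $f^0-\theta f^1-(1-\theta)f^2$ has a unique maximum point $x$. If $z_n$ maximizes $f_n^0-\theta f_n^1-(1-\theta)f_n^2$, then $\eta_n(z_n)\to x$. The functions $v_k=\exp n(f_n^k-f_n^k(z_n))$ satisfy
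\[
v_0\le v_1^\theta v_2^{1-\theta}\le\theta v_1+(1-\theta)v_2,
\]
with equality at $z_n$. The maximum principle for $L_n$ yields
\begin{equation}\label{eq:maxp}
H_nf_n^0(z_n)\le\theta H_nf_n^1(z_n)+(1-\theta)H_nf_n^2(z_n).
\end{equation}

Call $f_n^+$ and $f_n^-$ in (Loc) the upper and the lower sequence. Choose $f^1,f^2$ with prescribed gradients at $x$, and $f^0=\theta f^1+(1-\theta)f^2-\Psi_x$. Insert in~\eqref{eq:maxp} a lower sequence for $f^0$ and upper sequences for $f^1,f^2$. Letting $\eps\to0$ shows that $\cH(x,\cdot)$ is convex.

Next let $f,x,\eps,U,f_n^\pm$ be as in (Loc), and let $x'\in U$. Use~\eqref{eq:maxp} with $\theta=1$ twice. Comparing a lower sequence for $f-\Psi_{x'}$ at $x'$ with $f_n^+$ gives $\bH f(x')\le\bH f(x)+\eps$. Comparing $f_n^-$ with an upper sequence for $f+\Psi_{x'}$ at $x'$ gives $\bH f(x)-\eps\le\bH f(x')$. Hence $\bH f$ is continuous. The same two comparisons, with $f=0$ and with $f_n^\pm$ replaced by $0$, give $\cH(x',0)=0$ for every $x'$.

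Taking $f$ affine near $x$, we see that $\cH(\cdot,p)$ is continuous for each $p$. Together with convexity in $p$, this implies joint continuity~\cite[Theorem~10.7]{Roc70}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:semigroup}]
Fix $h$ and $T$, and put $Q=[0,T]\times\T^d$. We use smooth test functions $\phi(t,x)=a(t)+f(x)$. Consider the following property of a bounded upper semicontinuous function $u$ on $Q$: whenever $u-\phi$ has a strict global maximum at $(t_0,x_0)$,
\begin{equation}\label{eq:sub}
a'(t_0)\le\bH f(x_0),\qquad\text{or}\qquad t_0=0\text{ and }u(0,x_0)\le h(x_0).
\end{equation}
Such a $u$ is a viscosity subsolution, since any smooth function touching $u$ from above can be replaced by a $\phi$ of this form with the same first derivatives. Moreover $u(0,\cdot)\le h$. To see this, take a smooth $f\ge h$ and $C>\max\bH f$. A maximum of $u-f-Ct$ becomes strict after adding $(t-t_0)^2+\Psi_{x_0}$ to the test function. The first alternative in~\eqref{eq:sub} fails, so the maximum is at most $0$. The analogous statements hold for supersolutions.
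\smallskip

\emph{Step 1: the half-relaxed limits.} Let $u_n(t,z)=V_n(t)h(z)$, so that $|u_n|\le\|h\|$. Let $\overline u(t,x)$ and $\underline u(t,x)$ be the upper and lower limits of $u_n(t',z)$ as $n\to\infty$ and $(t',\eta_n(z))\to(t,x)$ in $Q$. We prove~\eqref{eq:sub} for $\overline u$.

Suppose that both alternatives fail, and normalize the maximum to be $0$. By (Loc) there are $f_n\to f$ and a closed neighbourhood $Q_0$ of $(t_0,x_0)$ in $Q$ such that $H_nf_n(z)\le a'(t)$ when $(t,\eta_n(z))\in Q_0$ and $n$ is large. Put $\phi_n=a+f_n$. There is $\delta>0$ such that, for large $n$,
\begin{equation}\label{eq:gap}
u_n(t,z)\le\phi_n(t,z)-\delta\qquad\text{if }(t,\eta_n(z))\in\overline{Q\setminus Q_0}\ \text{ or }\ t=0.
\end{equation}
In the first case this follows from compactness and strictness of the maximum. For $t=0$ we have $u_n=h\circ\eta_n$ and $h\le\overline u(0,\cdot)\le\phi(0,\cdot)$, and at each point one of these two inequalities is strict.

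Choose $(t_n,z_n)$ along a subsequence such that $(t_n,\eta_n(z_n))\to(t_0,x_0)$ and $u_n(t_n,z_n)\to\overline u(t_0,x_0)$. Start $Z^n$ at $z_n$, and let
\[
\tau=t_n\wedge\inf\{s:(t_n-s,X^n_s)\notin Q_0\}.
\]
By the strong Markov property, \eqref{eq:gap} and~\eqref{eq:mart}, in this order,
\[
e^{nu_n(t_n,z_n)}=\E e^{nu_n(t_n-\tau,Z^n_\tau)}\le e^{-n\delta}\,\E e^{n\phi_n(t_n-\tau,Z^n_\tau)}\le e^{-n\delta}e^{n\phi_n(t_n,z_n)}.
\]
This contradicts $\overline u(t_0,x_0)=\phi(t_0,x_0)$. Reversing all inequalities and using a lower sequence shows that $\underline u$ is a supersolution with $\underline u(0,\cdot)\ge h$.
\smallskip

\emph{Step 2: the control problem.} Let $w(t,x)=V(t)h(x)$. Then $|w|\le\|h\|$, because $\cL\ge0$ and zero-cost curves exist. Let $\overline w$ and $\underline w$ be the semicontinuous envelopes of $w$.

Suppose that~\eqref{eq:sub} fails for $\overline w$. As before we find $Q_0$ and $\delta$ such that $\bH f\le a'$ on $Q_0$, and $w\le\phi-\delta$ on $\overline{Q\setminus Q_0}\cup\{t=0\}$. For $(t,x)\in Q_0$ and any curve $\xi$ from $x$, define $\tau$ as above. By~\eqref{eq:young},
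\[
h(\xi(t))-\int_0^t\cL\,\dd s\le w(t-\tau,\xi(\tau))-\int_0^\tau\cL\,\dd s\le\phi(t,x)-\delta.
\]
Hence $w\le\phi-\delta$ on $Q_0$, a contradiction. If the supersolution version of~\eqref{eq:sub} fails for $\underline w$, we take an $f$-optimal curve and obtain the contradiction
\[
w(t,x)\ge w(t-\tau,\xi(\tau))-\int_0^\tau\cL\,\dd s\ge\phi(t,x)+\delta\qquad\text{on }Q_0.
\]

\emph{Step 3: conclusion.} The comparison principle gives $\overline u\le\underline w\le\overline w\le\underline u$ for $t<T$, so the four functions coincide. This proves continuity and locally uniform convergence for fixed $h$. Uniformity on compact sets of functions follows because $V_n(t)$ and $V(t)$ are $1$-Lipschitz in $h$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:paths}]
Let $\delta,K>0$. The functions $h_x=(K+1)\min\{1,\dist(x,\cdot)/\delta\}$ form a compact family, and $V(s)h_x(x)\to0$ as $s\to0$, uniformly in $x$. By Chebyshev's inequality there is $s_0>0$ such that $\PP_z(\dist(X^n_s,X^n_0)\ge\delta)\le e^{-nK}$ for all $z$, all $s\le s_0$ and all large $n$. Applying the strong Markov property when the distance first exceeds $2\delta$, we get
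\begin{equation}\label{eq:modulus}
\sup_z\PP_z\Bigl(\sup_{s\le s_0}\dist(X^n_s,X^n_0)>2\delta\Bigr)\le2e^{-nK}.
\end{equation}

Since $\cI$ is a rate function, it suffices by~\cite[Corollary~1.2.5]{DE97} to prove
\begin{equation}\label{eq:laplace}
\lim_{n\to\infty}\frac1n\log\E e^{nF(X^n)}=\sup_\xi\,[F(\xi)-\cI(\xi)]
\end{equation}
for bounded Lipschitz $F$. We use the Skorohod metric of~\cite[Section~3.5]{EK86}, which is at most $e^{-T}$ plus the uniform distance on $[0,T]$.

Let $\pi\xi$ be the step path obtained by sampling $\xi$ at the times $kT/m$, $0\le k\le m$. Then $F\circ\pi$ is a continuous function of the $m+1$ samples. Integrate out the samples from last to first, using the Markov property and the convergence of $V_n(T/m)$ on compact sets. Then apply Varadhan's lemma at time $0$. This gives~\eqref{eq:laplace} for $F\circ\pi$, since curves can be continued beyond $T$ at zero cost.

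Now take $K>2\|F\|$ and $T/m\le s_0$. By~\eqref{eq:modulus}, the paths $X^n$ and $\pi X^n$ are at distance at most $2\delta+e^{-T}$, outside an event of probability at most $2me^{-nK}$. This event is negligible in~\eqref{eq:laplace}. The suprema for $F$ and $F\circ\pi$ can be restricted to the set $\{\cI\le2\|F\|\}$, which is equicontinuous on $[0,T]$. Letting $m\to\infty$, and then $\delta\to0$ and $T\to\infty$, proves~\eqref{eq:laplace}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:converse}]
Fix a smooth $f$ and put $g=\bH f$. We regard $f$ and $g$ as functions on $E_n$ through $\eta_n$. Define
\[
w^n_t(z):=\E_z\exp n\Bigl(f(X^n_t)-\int_0^tg(X^n_s)\,\dd s\Bigr),\qquad\delta_n:=\sup_{t\le2}\Bigl\|\frac1n\log w^n_t-f\Bigr\|.
\]

We first show that $\delta_n\to0$. By compactness it suffices to consider subsequences with $t_n\to t$ and $\eta_n(z_n)\to x$, and by Condition~\ref{cond:setting} these can be completed to full sequences. Start $Z^n$ at $z_n$. Then (LDP) applies, with $\cI_0$ equal to $0$ at $x$ and infinite elsewhere. The functionals
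\[
F_t(\xi)=f(\xi(t))-f(\xi(0))-\int_0^tg(\xi)\,\dd s
\]
are uniformly bounded, and $F_{t_n}(\xi_n)\to F_t(\xi)$ whenever $\xi_n\to\xi$ and $\cI(\xi)<\infty$. Under these two conditions Varadhan's lemma~\cite[Section~3]{Var66} gives $\frac1n\log\E e^{nF_{t_n}(X^n)}\to\sup(F_t-\cI)$. The supremum is $0$, by~\eqref{eq:young} and the existence of $f$-optimal curves. Hence $\delta_n\to0$.

Now set
\[
\eps_n=2\delta_n+\frac1n,\qquad\rho(t)=e^{-n\eps_n|t-1|},\qquad v_n=\int_0^2\rho(t)\,w^n_t\,\dd t.
\]
Since $n\eps_n\ge1$, we have $(n\eps_n)^{-1}\le\int_0^2\rho\le2$, and therefore
\begin{equation}\label{eq:vn}
(n\eps_n)^{-1}e^{n(f-\delta_n)}\le v_n\le2e^{n(f+\delta_n)}.
\end{equation}
In particular $\|\frac1n\log v_n-f\|\to0$.

By the Feynman-Kac formula, $t\mapsto w^n_t$ is an orbit of the strongly continuous semigroup generated by $\overline L_n-ng$. Hence $v_n\in\cD(\overline L_n)$, and integration by parts gives
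\[
(\overline L_n-ng)v_n=e^{-n\eps_n}(w^n_2-w^n_0)-\int_0^2\rho'(t)\,w^n_t\,\dd t.
\]
The integral is at most $n\eps_nv_n$ in absolute value. So is the first term, by~\eqref{eq:vn} and the bound $e^{-n\eps_n}|w^n_2-w^n_0|\le e^{n(f-\delta_n)}$. Thus
\[
\Bigl\|\frac{\overline L_nv_n}{nv_n}-g\Bigr\|\le2\eps_n.
\]
Finally, $v_n$ is strictly positive and can be approximated arbitrarily well in the graph norm by some $\tilde v_n\in\cD(L_n)$. Then $f_n=\frac1n\log\tilde v_n$ satisfies (Gen).
\end{proof}

\section{Proof of large deviations for molecular motors}\label{sec:proof-motors}
All Hamiltonians in this section are coercive, by~\eqref{eq:evbound}. To prove (LDP) it is therefore enough to verify (Loc). Fix $f$ and $x_0$, and put $p=\nabla f(x_0)$. For smooth $\varphi=(\varphi^1,\dots,\varphi^J)$ define
\begin{multline*}
F_\kappa(x,q,\varphi)(y,i):=\tfrac12\Delta\varphi^i+\tfrac12|q+\nabla\varphi^i|^2+b^i(x,y)\cdot(q+\nabla\varphi^i)\\+\kappa\sum_{j\ne i}r_{ij}(x,y)\bigl[e^{\varphi^j-\varphi^i}-1\bigr].
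\end{multline*}
For $f_n(x,i)=f(x)+\frac1n\varphi^i(nx)$, a direct computation gives
\begin{equation}\label{eq:Hn}
H_nf_n(x,i)=F_{\kappa_n}(x,\nabla f(x),\varphi)(nx,i)+\frac1{2n}\Delta f(x).
\end{equation}
The corrector $\varphi$ may depend on $n$, provided that $\|\varphi\|=o(n)$. If $e^\varphi$ is the principal eigenfunction for $(x,q,\kappa)$, then $F_\kappa(x,q,\varphi)\equiv\cH_\kappa(x,q)$.

\subsection{Proof of Theorem~\ref{thm:limits}}
\begin{proof}[Verification of \textup{(Loc)} in case \textup{(I)}]
Take for $e^\varphi$ the eigenfunction for $(x_0,p,\kappa)$, and use that $F$ is continuous in $(\kappa,x,q)$, uniformly in $(y,i)$.
\end{proof}

\begin{proof}[Verification of \textup{(Loc)} in case \textup{(0)}]
For the upper sequence, let $e^{\varphi^i}$ be the scalar eigenfunction belonging to $\cH^i(x_0,p)$. Then $F_0(x_0,p,\varphi)\le\cH(x_0,p)$, and we conclude by continuity.

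For the lower sequence, choose $i_*$ with $\cH^{i_*}(x_0,p)=\cH(x_0,p)$ and keep $\varphi^{i_*}$. Let $\ell(i)$ be the length of a shortest path from $i$ to $i_*$ along edges with $r_{ij}(x_0,\cdot)\not\equiv0$. For each $i\ne i_*$ there are a configuration $j(i)$ with $\ell(j(i))=\ell(i)-1$ and a ball $O_i$ such that $r_{i,j(i)}(x,y)\ge c>0$ for $y\in O_i$ and $x$ near $x_0$.

By solving a Poisson equation we find a smooth $\varphi^i$ with
\[
\tfrac12\Delta\varphi^i\ge\cH(x_0,p)+\tfrac12\|b\|^2\qquad\text{outside }O_i.
\]
Then $F_0(x,q,\varphi)(y,i)\ge\cH(x_0,p)$ for $y\notin O_i$ and all $x,q$. We use the correctors
\[
\varphi_n^i:=\varphi^i+2\ell(i)\log\kappa_n,
\]
which are $o(n)$ by assumption. The added constants only affect the switching terms in~\eqref{eq:Hn}, each of which is at least $-C\kappa_n$. This gives the required lower bound if $i=i_*$ or $y\notin O_i$. For $y\in O_i$, the term with $j=j(i)$ is at least $c'\kappa_n^{-1}-C\kappa_n$, which tends to infinity, while the other terms are bounded below.
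\end{proof}

\begin{proof}[Verification of \textup{(Loc)} in case \textup{(II)}]
The stationary distribution is unique exactly when $R(x,y)$ has rank $J-1$. This defines an open set $\mathcal G$, on which $\mu$ is smooth and $R-\one\mu$ is invertible. If $\mu h=0$, then $\zeta=(R-\one\mu)^{-1}h$ solves $R\zeta=h$. By assumption, the open set $G=\{y:(x_0,y)\in\mathcal G\}$ has full measure. Choose $\chi_k\in C_c^\infty(G;[0,1])$ with $\chi_k\to1$ almost everywhere.

Fix $s>d$, let $e^\varphi\in W^{2,s}$ be the principal eigenfunction of $\mathcal B_{\bar b(x_0,\cdot),p}$, and put $P=p+\nabla\varphi$. Then $P$ is continuous, and almost everywhere
\[
\tfrac12\Delta\varphi+W=\cH(x_0,p),\qquad W:=\tfrac12|P|^2+\bar b(x_0,\cdot)\cdot P.
\]
In particular $\int W=\cH(x_0,p)$. With $M=\|b\|\,\|P\|$, choose smooth $W_k^\pm$ within uniform distance $1/k$ of the continuous functions
\[
\tfrac12|P|^2+\chi_k\,\bar b(x_0,\cdot)\cdot P\pm M(1-\chi_k).
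\]
Let $\varphi_k^\pm$ be smooth solutions of $\frac12\Delta\varphi_k^\pm=\int W_k^\pm-W_k^\pm$. Since $W_k^\pm\to W$ in $L^s$, the $W^{2,s}$ estimate shows that $P_k^\pm:=p+\nabla\varphi_k^\pm$ converges uniformly to $P$.

For $x$ near $x_0$ we have $\{x\}\times\operatorname{supp}\chi_k\subset\mathcal G$. Hence there are smooth functions $\zeta_k^\pm(x,y,i)$ such that, for these $x$,
\[
(R(x,y)\zeta_k^\pm)(i)=\chi_k(y)\,(\bar b-b^i)(x,y)\cdot P_k^\pm(y).
\]
For fixed $k$, set
\[
f_n^\pm(x,i)=f(x)+\frac1n\varphi_k^\pm(nx)+\frac1{\gamma(n)}\zeta_k^\pm(x,nx,i).
\]
Since $\kappa_n\to\infty$, expanding the exponential gives $H_nf_n^\pm(x,i)=\Theta_k^\pm(x,nx,i)+o(1)$, uniformly in $(x,i)$. Here
\[
\Theta_k^\pm(x,y,i)=F_0(x,\nabla f(x),\varphi_k^\pm)(y,i)+(R(x,y)\zeta_k^\pm)(i)
\]
is continuous. By construction, uniformly in $(y,i)$ as $k\to\infty$,
\[
\Theta_k^\pm(x_0,y,i)=\cH(x_0,p)+(1-\chi_k)\bigl(b^i\cdot P\mp M\bigr)+o(1).
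\]
The middle term is nonpositive for the upper sign and nonnegative for the lower sign. Choosing first $k$, and then a neighbourhood of $x_0$, we obtain (Loc).
\end{proof}

\begin{remark}[The whole space]\label{rem:Rd}
Theorem~\ref{thm:limits} remains true for $x\in\R^d$ if $|b^i(x,y)|\le C(1+|x|)$. For an integer $N$, compose the slow argument of the coefficients with a smooth $4N\mathbb Z^d$-periodic map that is the identity on $[-N,N]^d$. The proof above applies to the modified model on $\R^d/4N\mathbb Z^d$, and the two processes agree until they leave the cube. By Gronwall's inequality and exponential tightness of $X_0^n$, this happens by time $T$ with probability at most $e^{-nK_N}$ for large $n$, where $K_N\to\infty$. Similarly, the bound $\cL(x,v)\ge\frac12(|v|-C(1+|x|))_+^2$ confines each sub-level set of $\cI$ to a fixed cube up to time $T$. Taking $N$ large gives~\eqref{eq:laplace} for bounded continuous functionals of the path on $[0,T]$, which suffices.
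\end{remark}

\subsection{Proof of Theorem~\ref{thm:rare}}
\begin{proof}
Let $S^i_t$ be the transition semigroup of $X^n$ with the configuration frozen at $i$. Let $V^i$ be the control semigroup of $\cL^i$. By Proposition~\ref{prop:semigroup} and case (I) with $J=1$, we have $\frac1n\log S^i_te^{nh}\to V^i(t)h$, uniformly for bounded $t$ and $h$ in compact sets.

Write $r^n_{ij}$ for multiplication by $r_{ij}(n\,\cdot)$, and let $h=(h_1,\dots,h_J)$ be continuous. Decomposing according to the switches, $\E_{x,i_0}e^{nh(X^n_t,I^n_t)}$ equals, up to a factor $e^{O(\gamma(n)t)}$,
\[
\sum_{N\ge0}\ \sum_{i_1,\dots,i_N}\gamma(n)^N\int_{s_0+\dots+s_N=t}S^{i_0}_{s_0}r^n_{i_0i_1}S^{i_1}_{s_1}\cdots r^n_{i_{N-1}i_N}S^{i_N}_{s_N}e^{nh_{i_N}}(x)\,\dd s .
\]
If $cN_0>2\|h\|$, the sum of the terms with $N\ge N_0$ is negligible. In the other terms, the rates are bounded, so the integrand is at most
\begin{equation}\label{eq:integrand}
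\exp n\bigl[V^{i_0}(s_0)\cdots V^{i_N}(s_N)h_{i_N}(x)+o(1)\bigr].
\end{equation}

Suppose that $r_{ij}\not\equiv0$. After time $1/n$, with probability bounded below, the frozen diffusion is within distance $\sqrt d/n$ of its starting point and at a place where $r^n_{ij}\ge\frac12\|r_{ij}\|$. Hence $S^i_{1/n}r^n_{ij}e^{nh'}\ge e^{nh'-o(n)}$, uniformly for $h'$ in compact sets. Consequently~\eqref{eq:integrand} is also a lower bound, if all $s_k\ge1/n$ and none of the rates involved vanishes identically. The exponent is continuous in $(x,s)$, so Laplace's method gives, uniformly in $(x,i_0)$,
\[
\frac1n\log\E_{x,i_0}e^{nh(X^n_t,I^n_t)}\to\sup_{\sigma:\,t_N\le t}\ \sup_{\xi(0)=x}\Bigl[h_{i_N}(\xi(t))-cN-\int_0^t\cL^{\sigma(s)}(\dot\xi)\,\dd s\Bigr].
\]

Next, $\cI$ is a rate function. On a sub-level set the curves are equicontinuous on bounded intervals, and nearly optimal schedules have boundedly many switches. Along a subsequence their configurations are constant and their times converge in $[0,\infty]$. The action is lower semicontinuous on each compact interval between the limiting times.

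Finally,~\eqref{eq:modulus} holds because the drift is bounded. The proof of Proposition~\ref{prop:paths} now applies, with the Markov property used for the pair $(X^n,I^n)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:window}}
The range~\eqref{eq:window} comes from the following Harnack inequality.

\begin{lemma}\label{lem:harnack}
Consider an irreducible periodic model and fix $p$. There is a constant $C$ such that, for all $\kappa>0$, the eigenfunction $g=(g_1,\dots,g_J)$ belonging to $\cH_\kappa(p)$ satisfies
\[
\log\frac{\max_{y,i}g_i(y)}{\min_{y,i}g_i(y)}\le C\bigl(1+\sqrt\kappa+\log^+(1/\kappa)\bigr).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
Suppose that $\cH_{\kappa_n}\to\cH$ pointwise. Let $e^{\varphi_n}$ be the eigenfunction for $(p,\kappa_n)$ with maximum $1$. By Lemma~\ref{lem:harnack} and~\eqref{eq:window}, $\|\varphi_n\|=o(n)$.

The gradients $\nabla\varphi_n$ may be unbounded, so we cannot argue by continuity in $q$. Instead we use that $F_\kappa(q,\varphi)$ is jointly convex, and scale the corrector by a factor close to $1$, a standard device for convex Hamiltonians. Let $\delta\in(0,1)$, $\theta=1\mp\delta$ and $|q-p|\le\delta$. Then
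\[
(q,\theta\varphi_n)=\theta\,(p,\varphi_n)+(1-\theta)(q',0),\qquad q'=p+\frac{q-p}{1-\theta}.
\]
For $\theta=1-\delta$, convexity gives
\[
F_{\kappa_n}(q,\theta\varphi_n)\le\theta\,\cH_{\kappa_n}(p)+(1-\theta)F_{\kappa_n}(q',0),
\]
and for $\theta=1+\delta$ it gives the opposite inequality. Since $|q'|\le|p|+1$, the term $F_{\kappa_n}(q',0)=\frac12|q'|^2+b^i\cdot q'$ is bounded independently of $n$ and $\delta$. By~\eqref{eq:Hn}, the functions $f_n^\pm=f+\frac{1\mp\delta}n\varphi_n(n\,\cdot)$ therefore satisfy
\[
\pm\bigl(H_nf_n^\pm-\cH(p)\bigr)\le C\delta+o(1)\qquad\text{where }|\nabla f-p|<\delta.
\]
This is (Loc), and (LDP) follows.

The functions $\cH_\kappa$ are convex, by case (I) of Theorem~\ref{thm:limits}, and locally bounded uniformly in $\kappa$, by~\eqref{eq:evbound}. Every subsequence of $\cH_{\kappa_n}$ thus has a convergent subsequence, and (LDP) holds along it.

Finally, suppose that $X^n$ satisfies a large-deviation principle with rate function $\cI$. By uniqueness of rate functions, $\cI$ is the action integral of every limit point of $\cH_{\kappa_n}$. If $\cI_0(x_0)=0$, the Lagrangian of any limit point is
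\[
\cL(v)=\inf\{\cI(\xi):\xi(t)=x_0+tv\text{ for }t\le1\}.
\]
Hence there is only one limit point.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:harnack}]
Normalize $\max g=1$, and let $A_i=\frac12\Delta+(p+b^i)\cdot\nabla$. Constants below do not depend on $\kappa$. By the eigenvalue equation and~\eqref{eq:evbound}, there is $M=C(1+\kappa)\ge1$ such that
\[
\|A_ig_i\|\le M\qquad\text{and}\qquad(M-A_i)g_i\ge\kappa\sum_{j\ne i}r_{ij}g_j.
\]
The first bound gives $\|\nabla g_i\|\le CM$ by elliptic regularity. If the maximum of $g$ is attained in component $i_*$, it follows that $\int g_{i_*}\ge cM^{-d}$. The second bound and Duhamel's formula give
\[
g_i\ge e^{-Mt}e^{tA_i}g_i+\kappa\sum_{j\ne i}\int_{t/2}^te^{-Ms}e^{sA_i}(r_{ij}g_j)\,\dd s.
\]
For $s\le1$, the kernel of $e^{sA_i}$ on the torus is at least $e^{-C/s}$, by Aronson's Gaussian lower bound~\cite{Aro67}. Choosing $t=M^{-1/2}$, we find
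\[
\min g_i\ge e^{-C\sqrt M}\Bigl(\int g_i+\kappa\sum_{j\ne i}(\min g_j)\int r_{ij}\Bigr).
\]
Thus $\min g_{i_*}\ge e^{-C\sqrt M}$, and $\min g_i\ge\kappa e^{-C\sqrt M}\min g_j$ whenever $r_{ij}\not\equiv0$. By irreducibility, every $i$ is joined to $i_*$ by at most $J-1$ such steps.
\end{proof}

\section{Proof of sharpness}\label{sec:proof-sharp}
In this section we work with the microscopic process~\eqref{eq:micro}.

\subsection{Proof of Theorem~\ref{thm:window-sharp}}
\begin{proof}
In the model~\eqref{eq:three}, each visit to configuration $2$ lasts an exponential time of rate $\kappa$. Call a visit \emph{long} if during it $Y$ gets to distance $1/16$ from the point where the visit began. Distinguish whether or not the visit lasts longer than $\kappa^{-1/2}$. Since the drift is bounded, a Gaussian tail estimate shows that a visit is long with conditional probability at most $Ce^{-c\sqrt\kappa}$.

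Start in configuration $1$ or $3$. The expected number of visits that begin before time $n$ is at most $n\kappa_n$. The probability that one of them is long is therefore at most
\[
C\gamma(n)\exp\bigl(-c\sqrt{\gamma(n)/n}\bigr).
\]
If~\eqref{eq:window} fails, then for some $\eps>0$ we have $\gamma(n)\ge\eps n^3$ or $\gamma(n)\le e^{-\eps n}$ along a subsequence. In both cases the bound is exponentially small in $n$. Passing to a further subsequence, we may assume that $\cH_{\kappa_n}$ converges.

Suppose that no visit is long. The process started in configuration $1$ then stays in $\{1,2\}$ and has drift $0$. The process started in configuration $3$ stays in $\{2,3\}$ and has drift $1$. Let $X^n_0=0$. Up to exponentially small probabilities, $X^n$ stays on $[0,1]$ within distance $1/10$ of the path $0$ in the first case, and of the path $t\mapsto t$ in the second. Under (LDP) both sequences would have the same rate function. A zero of this function would lie within distance $1/10$ of both paths, which is impossible at $t=1/2$.
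\end{proof}

\subsection{Proof of Theorem~\ref{thm:null}}
Part (a) is contained in case (II) of Theorem~\ref{thm:limits}. For (b), we surround $\Gamma$ by infinitely many layers, which alternately favour the two configurations. Inner layers have much smaller rates. As $\kappa$ grows they take effect one after another, and each reverses the direction of transport.

\begin{proof}[Proof of (b)]
\emph{Step 1: the drift.} If $|b^i|\le1$, then Girsanov's theorem and the Cauchy-Schwarz inequality on $[t-1,t]$ give
\[
c_d|A|^2\le\PP(Y_t\in A)\le C_d|A|^{1/2}\qquad(t\ge1,\ A\subseteq\T^d\text{ Borel}).
\]
The constants depend only on $d$. Put $a=c_d|\Gamma|^2/2$, and choose a smooth $\beta$ with
\[
\one_\Gamma\le\beta\le1\qquad\text{and}\qquad C_d\,|\{\beta>0\}\setminus\Gamma|^{1/2}\le a.
\]
Let $b^1=\beta e_1$ and $b^2=-\beta e_1$. Write $\Xi_t$ for the first coordinate of the displacement $Y_t-Y_0$, lifted to $\R^d$. For all rates, all initial states $z$ and all $T\ge1$,
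\begin{equation}\label{eq:drift}
\E_z\Xi_T\ge a(T-1)-1-2\,\E_z\int_0^T\one_{\Gamma\times\{2\}}(Y_t,I_t)\,\dd t.
\end{equation}

Fix a closed ball $O$ disjoint from $\Gamma$, and let $A_i=\frac12\Delta+b^i\cdot\nabla$. By the Fredholm alternative there are smooth $w_i\ge1$ with $A_iw_i=-1$ outside $O$. We fix $T$ such that
\[
a(T-1)-1-2\max_i\|w_i\|\ge4.
\]

\emph{Step 2: one layer.} Let $r_{12},r_{21}$ be smooth rates that vanish near $\Gamma$, and let $k\in\mathbb N$. Choose a smooth $\chi:\T^d\to[0,1]$ that equals $1$ near $\Gamma$ and is supported in
\[
\bigl(\{r_{12}=0\}\cap\{\dist(\cdot,\Gamma)<1/k\}\bigr)\setminus O.
\]
Choose a smooth $h\ge0$ that vanishes near $\Gamma$ and is positive on $K:=\overline{\{\chi<1\}}$. We claim that for every $\eps>0$, after replacing $r_{21}$ by $r_{21}+\eps h$,
\begin{equation}\label{eq:layer}
\inf_z\E_z\Xi_T\ge3\qquad\text{for all sufficiently large }\kappa.
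\end{equation}

Let $w=\chi^3w_2$, and apply the generator of~\eqref{eq:micro} to the function $u(\cdot,1)=0$, $u(\cdot,2)=w$. In configuration $1$ the result is $\kappa r_{12}w=0$. In configuration $2$ it is $A_2w-\kappa r_{21}w$, which is at most $-1$ outside $K$. On $K$ we have $r_{21}>0$, and $A_2w=0$ wherever $w=0$. By Dini's theorem, $(A_2w-\kappa r_{21}w)_+$ tends to $0$ uniformly on $K$ as $\kappa\to\infty$. Since $\Gamma\cap K=\emptyset$, Dynkin's formula gives
\[
\sup_z\E_z\int_0^T\one_{\Gamma\times\{2\}}(Y_t,I_t)\,\dd t\le\|w_2\|+o(1).
\]
With~\eqref{eq:drift}, this proves~\eqref{eq:layer}. Exchanging the roles of the configurations, we can instead modify $r_{12}$ and obtain $\sup_z\E_z\Xi_T\le-3$ for large $\kappa$.
\smallskip

\emph{Step 3: infinitely many layers.} Start with zero rates. At stage $k\ge1$, add a term $\eps_kh_k$ as in Step~2, to $r_{21}$ if $k$ is even and to $r_{12}$ if $k$ is odd. Take $\eps_k>0$ so small that
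\[
\|\eps_kh_k\|_{C^k}\le2^{-k}\qquad\text{and}\qquad2T^2\kappa_{n_j}\|\eps_kh_k\|\le2^{-k}\quad(j<k).
\]
Then choose $n_k>n_{k-1}$ such that $(-1)^k\E_z\Xi_T\ge3$ for all $z$, for the current rates and $\kappa=\kappa_{n_k}$.

The rates converge to smooth functions that are positive outside $\Gamma$. If the rates are changed by at most $\eps$, the two processes can be coupled to agree on $[0,T]$ with probability at least $1-\kappa\eps T$. Since $|b^i|\le1$, the expectation $\E_z\Xi_T$ changes by at most $2T^2\kappa\eps$. For the limiting rates we thus have
\[
(-1)^k\,\E_z\Xi_T\ge2\qquad\text{for all }z,\text{ when }\kappa=\kappa_{n_k}.
\]

\emph{Step 4: failure of the large-deviation principle.} Since $|\Xi_T|\le T+|B_T|$, a second-order Taylor expansion gives $\lambda>0$, independent of $k$, with
\[
\sup_z\E_z\exp\bigl(-\lambda(-1)^k\Xi_T\bigr)\le e^{-\lambda}\qquad\text{when }\kappa=\kappa_{n_k}.
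\]
Let $\Phi(\xi)$ be the first coordinate of the lifted displacement of $\xi$ over $[0,1]$. Then $\Phi$ is continuous on $C_{\T^d}[0,\infty)$, and $\Phi(X^n)=\Xi_n/n$. The Markov property and Chebyshev's inequality give, for any initial distribution,
\[
\PP\Bigl((-1)^k\Phi(X^n)<\frac1{2T}\Bigr)\le Ce^{-\lambda n/(2T)}\qquad\text{for }n=n_k.
\]
A large-deviation lower bound would force the rate function to be at least $\lambda/(2T)$ on both open sets $\{\Phi<1/(2T)\}$ and $\{\Phi>-1/(2T)\}$. These sets cover the path space, whereas the upper bound forces the infimum of the rate function to be zero.
\end{proof}

\appendix
\section{Principal eigenvalues}\label{app}
We use the following standard facts.

If $\beta$ is bounded and measurable, then $\mathcal B_{\beta,p}$ has a unique real eigenvalue with a strictly positive eigenfunction, and this eigenfunction lies in $W^{2,s}(\T^d)$ for all $s<\infty$. This is the Krein-Rutman theorem applied to the resolvent, which is compact and strongly positive on $C(\T^d)$ by the $L^s$ theory and the strong maximum principle~\cite[Chapter~9]{GT01}.

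For an irreducible model and $\kappa>0$, the system defining $\cH_\kappa$ has a unique real eigenvalue with a smooth eigenfunction whose components are all strictly positive; see~\cite{Swe92} and~\cite[Proposition~B.2]{PS19}.

By the maximum principle, these eigenvalues lie between the infimum and the supremum of the zeroth-order coefficient $\frac12|p|^2+p\cdot\beta$, or $\frac12|p|^2+p\cdot b^i$ for the system. Hence each eigenvalue $\lambda(p)$ used in this paper satisfies
\begin{equation}\label{eq:evbound}
\bigl|\lambda(p)-\tfrac12|p|^2\bigr|\le\|b\|\,|p|,\qquad\|b\|:=\max_i\|b^i\|.
\end{equation}

\end{document}
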